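\documentclass{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{dfn}[theorem]{Definition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{remark}{Remark}
\DeclareMathOperator\tr{tr}

\begin{document}

\title{Equiangular lines with a small common cosine}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $q$ be a large odd integer.
For almost every dimension $d\leqslant q^{1.02}$, we show that $\mathbb R^d$ contains exactly as many equiangular lines with common cosine $1/q$ as it contains lines whose cosines are merely at most $1/q$.
This number is $d+k$, where $k$ counts the terms below $d/q$ of a sequence $\gamma_1<\gamma_2<\cdots$ that depends on neither $q$ nor $d$.
The proof rounds an arbitrary line packing to an exactly equiangular one.
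\end{abstract}

\section{Introduction}

Lines through the origin of $\mathbb R^d$ are \textbf{equiangular} with \textbf{common cosine} $\alpha$ if every two of them meet at the angle $\arccos\alpha$.
Write $N_\alpha(d)$ for the largest possible number of such lines and $N(d)$ for the maximum over $\alpha$.
The systematic study of both quantities began with van Lint, Lemmens, and Seidel~\cite{LS,vLS}.

Greaves, Syatriadi, and Yatsyna~\cite{GSY,GSY2} settled the cases $d=14$, $16$, and $17$ of $N(d)$.
Djaljapayan, Liao, and Yu~\cite{DLY} recently settled $d=18$, $19$, and $20$, so that $N(d)$ is now known for all $d\leqslant 41$.
Asymptotically, $\limsup N(d)/d^2$ lies between $2/9$ and $1/2$~\cite{deCaen,LS}; see~\cite{DLY2} for recent work on the upper bound.

This paper concerns a prescribed angle.
The principal case is $\alpha=1/q$ with $q$ an odd integer, since no other angle admits more than $2d$ lines~\cite[Theorem 3.4]{LS}.
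Jiang, Tidor, Yao, Zhang, and Zhao~\cite{JTYZZ} determined $N_{1/q}(d)$ when $d$ is very large in terms of $q$.
At the other end, for $d<q^2$, there is the relative bound $N_{1/q}(d)\leqslant d(q^2-1)/(q^2-d)$ of~\cite{vLS}, but exact values have so far come from special configurations.
The closest result to ours is again in~\cite{DLY}.
There it is shown, by repeating blocks of Seidel matrices, that $N_{1/q}(d)=d+7$ on an explicit interval of dimensions for each odd $q\geqslant 319$, and that $N_{1/q}(d)=d+23$ on such an interval for each odd $q\geqslant 5599$.

We treat every excess $k=N_{1/q}(d)-d$, including values of $k$ that grow as a power of $q$.
Let $M_\alpha(d)$ be the largest number of lines in $\mathbb R^d$ whose pairwise cosines are \emph{at most} $\alpha$.
Clearly $N_\alpha(d)\leqslant M_\alpha(d)$.

\begin{theorem}\label{thm:main}
There are real numbers $1=\gamma_1<\gamma_2<\cdots$, with $\gamma_k=(1+o(1))\sqrt k$, such that the following holds for every sufficiently large odd integer $q$.
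Suppose that $d\leqslant q^{1.02}$ and
\begin{equation}\label{eq:generic}
\left|\frac{d}{\gamma_j q}-1\right|>q^{-1/24}\qquad\text{for all } j\geqslant 1.
\end{equation}
Then
\[
N_{1/q}(d)=M_{1/q}(d)=d+\#\{j : \gamma_j<d/q\}.
\]
Moreover, for $q\leqslant D\leqslant q^{1.02}$, condition~\eqref{eq:generic} fails for at most $20q^{-1/600}D$ dimensions $d\leqslant D$.
\end{theorem}

The constants $\gamma_k$ are given by an extremal eigenvalue problem (Definition~\ref{dfn:gamma}).
Known configurations and a bound of Bukh and Cox~\cite{BC} locate several of them well enough to give the explicit values in Table~\ref{tab:values}.

\begin{table}[ht]
\centering
\setlength{\tabcolsep}{3pt}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c|cccccccc}
$d/q$ & $(1,\frac32)$ & $(\frac32,\beta_3)$ & $(\beta_3,\beta_4)$ & $(\frac52,\beta_6)$ & $(\frac83,\frac{14}5)$ & $(\frac{14}5,\beta_8)$ & $(\frac{44}9,\frac{69}{14})$ & $(\frac{69}{14},\beta_{24})$\\\hline
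$N_{1/q}(d)-d$ & 1 & 2 & 3 & 5 & 6 & 7 & 22 & 23
\end{tabular}
\caption{Exact values for large odd $q$, when $d/q$ stays in a compact subset of the interval shown.
The numbers $\beta_3\approx1.854$, $\beta_4\approx2.139$, $\beta_6\approx2.602$, $\beta_8\approx2.983$, and $\beta_{24}\approx5.030$ are defined in Theorem~\ref{thm:BC}.
For the values $7$ and $23$, compare~\cite{DLY}.}
\label{tab:values}
\end{table}

Theorem~\ref{thm:main} does not require us to know what the best packings look like.
Its source is the following result, which applies to any packing.

\begin{theorem}\label{thm:lines}
Suppose that $\mathbb R^d$ contains $n>d$ lines with pairwise cosines at most $\alpha$.
Let $0<\varepsilon\leqslant1$ and let $q\geqslant3$ be an odd integer with $(1+\varepsilon)q\leqslant1/\alpha$.
If $n\geqslant10^{20}(n/q)^{18}\varepsilon^{-6}\log n$, then $\mathbb R^d$ contains $n$ equiangular lines with common cosine $1/q$.
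\end{theorem}

A \textbf{Seidel matrix} is a symmetric matrix with zero diagonal and all other entries $\pm1$.
If a Seidel matrix $S$ of order $n$ has smallest eigenvalue $-q$ with multiplicity $k$, then $I+S/q$ is the Gram matrix of $n$ equiangular lines in $\mathbb R^{n-k}$.
The method of~\cite{GSY} excludes such matrices by means of congruences for their characteristic polynomials.
The simplest constraint of this type is present in every range: for even $q$, the matrix $qI+S$ is congruent to $J-I$ modulo $2$, where $J$ is the all-ones matrix, and hence $k\leqslant1$.
Our results say that, in the range considered and away from the thresholds $\gamma_k$, parity is the only arithmetic obstruction for integral $q$.

To prove Theorem~\ref{thm:lines}, we perturb the kernel of the Gram matrix until it has a small integral basis, and then round most of the entries to $\pm1$ at random.
This destroys the eigenvalue equations.
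We restore all of them exactly with a few reserved rows and columns, whose own equations reduce to degree-sequence problems for graphs.
Setting aside a small structure to absorb the errors of a random construction is an idea borrowed from the absorbing method of R\"odl, Ruci\'nski, and Szemer\'edi~\cite{RRS}.

Section~\ref{sec:prelim} defines the constants $\gamma_k$ and collects our tools.
Section~\ref{sec:round} constructs the Seidel matrices and proves Theorem~\ref{thm:lines}.
Section~\ref{sec:gamma} studies the sequence $(\gamma_k)$, and Section~\ref{sec:exact} proves Theorem~\ref{thm:main} and justifies Table~\ref{tab:values}.

\section{Preliminaries}\label{sec:prelim}

For a matrix $A$, we write $\|A\|$ for the operator norm, $\|A\|_F$ for the Frobenius norm, and $|A|_\infty$ for the largest absolute value of an entry.
The eigenvalues of a real symmetric matrix are $\lambda_1(A)\geqslant\lambda_2(A)\geqslant\cdots$.
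We use Cauchy interlacing and Weyl's inequality $|\lambda_i(A)-\lambda_i(B)|\leqslant\|A-B\|$.
Logarithms are natural.

\subsection{Bounded matrices}

\begin{dfn}\label{dfn:gamma}
A real symmetric matrix $A$ is \textbf{bounded} if $|A|_\infty\leqslant1$.
It is \textbf{$k$-fold} if it is bounded and $\lambda_1(A)=\dots=\lambda_k(A)>0$.
We define $\gamma_k$ to be the infimum of $n/\lambda_1(A)$ over all $n$ and all $k$-fold matrices $A$ of order $n$.
\end{dfn}

Closely related extremal problems appear in~\cite{BC,Nik}.
A $k$-fold matrix of order $n$ satisfies
\begin{equation}\label{eq:frob}
k\lambda_1(A)^2\leqslant\|A\|_F^2\leqslant n^2.
\end{equation}
Since the identity matrix of order $k$ is $k$-fold, we have $\sqrt k\leqslant\gamma_k\leqslant k$.
It is also clear that $\gamma_k\leqslant\gamma_{k+1}$.

\begin{lem}\label{lem:packing}
Let $k\geqslant1$.
If $\mathbb R^d$ contains $d+k$ lines with pairwise cosines at most $\alpha$, then there is a $k$-fold matrix of order $d+k$ with largest eigenvalue $1+1/\alpha$.
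In particular, $d+k\geqslant\gamma_k(1+1/\alpha)$.
\end{lem}
\begin{proof}
The Gram matrix $G$ of unit vectors along the lines is positive semidefinite with nullity at least $k$.
Take $(1+1/\alpha)I-G/\alpha$.
\end{proof}

Large eigenvalues of a bounded matrix can be moved with little effect on its entries.

\begin{lem}\label{lem:move}
Let $A$ be bounded of order $n$, and let $\mathbf y_1,\dots,\mathbf y_r$ be orthonormal eigenvectors of $A$ whose eigenvalues are at least $\lambda>0$.
Then $\sum_i\mathbf y_i(u)^2\leqslant n/\lambda^2$ for each index $u$.
If $|h_i|\leqslant h$ for all $i$, then
\[
\Big|\sum_ih_i\mathbf y_i\mathbf y_i^\top\Big|_\infty\leqslant hn/\lambda^2.
\]
\end{lem}
\begin{proof}
We have $\lambda^2\sum_i\mathbf y_i(u)^2\leqslant(A^2)_{uu}\leqslant n$.
The second claim follows by the Cauchy--Schwarz inequality.
\end{proof}

\begin{cor}\label{cor:level}
Let $A$ be bounded of order $n$, with $0<\lambda\leqslant\lambda_k(A)\leqslant\lambda_1(A)\leqslant\lambda+h$.
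Then there is a $k$-fold matrix of order $n$ with largest eigenvalue $\lambda/(1+hn/\lambda^2)$.
\end{cor}
\begin{proof}
Keeping the eigenvectors, lower to $\lambda$ every eigenvalue that exceeds $\lambda$.
Then divide by $1+hn/\lambda^2$ and apply Lemma~\ref{lem:move}.
\end{proof}

\subsection{Random signs and degree sequences}

Hoeffding's inequality~\cite{Hoe} states that, for independent $\{\pm1\}$-valued random variables $\xi_i$, real numbers $c_i$ with $\sum_ic_i^2\leqslant\sigma^2$, and $x>0$,
\begin{equation}\label{eq:hoeff}
\mathbb P\Big(\Big|\sum_ic_i(\xi_i-\mathbb E\xi_i)\Big|>x\Big)\leqslant2\exp\big(-x^2/(2\sigma^2)\big).
\end{equation}

\begin{lem}\label{lem:signs}
Let $n\geqslant3$, let $A$ be bounded of order at most $n$, and let $\mathcal P$ be a set of at most $2n^2$ pairs of vectors.
Then there is a Seidel matrix $T$ such that $R=A-T$ satisfies $\|R\|\leqslant10\sqrt n$ and
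\[
|\mathbf y^\top R\,\mathbf z|\leqslant5\sqrt{\log n}\,\|\mathbf y\|\|\mathbf z\|\qquad\text{for all }(\mathbf y,\mathbf z)\in\mathcal P.
\]
\end{lem}
\begin{proof}
For $u<v$, choose $T_{uv}=T_{vu}\in\{\pm1\}$ independently with mean $A_{uv}$.
Let $\mathbf y$ and $\mathbf z$ be unit vectors.
The diagonal of $R$ contributes at most $1$ to $|\mathbf y^\top R\,\mathbf z|$, and $\sum_{u<v}(\mathbf y(u)\mathbf z(v)+\mathbf y(v)\mathbf z(u))^2\leqslant2$.
Thus~\eqref{eq:hoeff} gives
\[
\mathbb P\big(|\mathbf y^\top R\,\mathbf z|>1+x\big)\leqslant2e^{-x^2/4}.
\]
With $x=4\sqrt{\log n}$, the condition on $\mathcal P$ fails with probability at most $4n^{-2}$.
The unit sphere has a $\frac14$-net with at most $9^n$ points, and $\|R\|$ is at most twice the maximum of $|\mathbf y^\top R\,\mathbf y|$ on this net~\cite[Chapter 4]{Ver}.
With $x=4\sqrt n$, the bound on $\|R\|$ therefore fails with probability at most $2\cdot9^ne^{-4n}$.
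The two probabilities sum to less than $1$.
\end{proof}

\begin{lem}\label{lem:degrees}
Let $t\geqslant7$ and let $a_1,\dots,a_t,b_1,\dots,b_t$ be integers in $[2t/5,3t/5]$.
\begin{enumerate}
\item[(a)] If $\sum a_i=\sum b_i$, then there is a simple bipartite graph with degrees $(a_i)$ on one side and $(b_i)$ on the other.
\item[(b)] If $\sum a_i$ is even, then there is a simple graph with degrees $(a_i)$.
\end{enumerate}
\end{lem}
\begin{proof}
Assume that $a_1\geqslant\dots\geqslant a_t$.
For (a), the Gale--Ryser theorem~\cite{Gale,Ryser} requires $\sum_{i\leqslant j}a_i\leqslant\sum_i\min(b_i,j)$ for all $j\leqslant t$.
If $j\geqslant3t/5$, the right side is the whole sum.
Otherwise the left side is at most $3tj/5\leqslant t\min(j,2t/5)$, which suffices.

For (b), the Erd\H os--Gallai theorem~\cite{EG} requires $\sum_{i\leqslant j}a_i\leqslant j(j-1)+\sum_{i>j}\min(a_i,j)$ for all $j\leqslant t$.
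If $j\leqslant2t/5$, the right side is $j(t-1)\geqslant3tj/5$.
Otherwise the right side minus the left side is at least
\[
j(j-1)+\tfrac25t(t-j)-\tfrac35tj=(j-t/2)^2+\tfrac3{20}t^2-j>0.\qedhere
\]
\end{proof}

\section{Seidel matrices having a prescribed smallest eigenvalue}\label{sec:round}

In this section we prove the following theorem.
Together with Lemma~\ref{lem:packing}, it implies Theorem~\ref{thm:lines}.

\begin{theorem}\label{thm:round}
Let $q$ be an odd positive integer and let $0<\varepsilon\leqslant1$.
Let $A$ be a $k$-fold matrix of order $n$ with $\lambda_1(A)\geqslant(1+\varepsilon)q$.
Put $L=n/q$ and suppose that
\begin{equation}\label{eq:size}
n\geqslant10^{20}L^{18}\varepsilon^{-6}\log n.
\end{equation}
Then there is a Seidel matrix of order $n$ whose smallest eigenvalue is $-q$, with multiplicity exactly $k$.
\end{theorem}

By~\eqref{eq:frob}, we have $L>1$ and $k\leqslant L^2$.
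In particular $n\geqslant2$, and then~\eqref{eq:size} forces $n>10^{19}$.
After scaling $A$, we may assume that
\[
\lambda_1(A)=\dots=\lambda_k(A)=q\qquad\text{and}\qquad|A|_\infty\leqslant1-\varepsilon/2.
\]
Throughout the section we use the parameters
\[
g=\frac{\varepsilon n}{16L^2}=\frac{\varepsilon q^2}{16n},\qquad
\eta=\frac{\varepsilon}{768L^2},\qquad
W=\frac{2L\sqrt n}{\eta},\qquad
\ell=5\sqrt{\log n}.
\]
Let $t$ be the least even integer with $t\geqslant100W\ell$, and put $s=kt$.
By~\eqref{eq:size},
\[
s\leqslant101L^2W\ell\leqslant8\cdot10^5L^5\varepsilon^{-1}\sqrt{n\log n}\leqslant\frac{\varepsilon^2n}{8192L^4}.
\]
Since also $s\geqslant100$, we obtain
\begin{equation}\label{eq:small}
10\sqrt n<\sqrt{2ns}\leqslant g/4.
\end{equation}
Partition the index set as $U\cup V_1\cup\dots\cup V_k$ with $|V_i|=t$, and write $V=V_1\cup\dots\cup V_k$.
The indices in $V$ are the reserved ones.
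The subscripts $U$ and $V$ denote the corresponding submatrices.

\subsection{A spectral gap and an integral eigenspace}

\begin{lem}\label{lem:gap}
There is a symmetric matrix $A_1$ of order $n$, vanishing outside $U\times U$, such that
\[
|A_1|_\infty\leqslant1-\varepsilon/4,\qquad\lambda_1(A_1)=\dots=\lambda_k(A_1)=q,\qquad\lambda_{k+1}(A_1)\leqslant q-g.
\]
\end{lem}
\begin{proof}
Let $A_0$ be obtained from $A$ by replacing the entries outside $U\times U$ with zeros.
Then $\|A-A_0\|\leqslant\|A-A_0\|_F\leqslant\sqrt{2ns}\leqslant g/4$, so $\lambda_k(A_0)\geqslant q-g/4$.
By interlacing, $\lambda_1(A_0)\leqslant q$.

Keeping the eigenvectors of $A_0$, raise its first $k$ eigenvalues to $q$, and lower to $q-g$ every other eigenvalue that exceeds $q-g$.
Call the result $A_1$.
Each altered eigenvalue was at least $q/2$ and moves by at most $g$.
By Lemma~\ref{lem:move}, the entries change by at most $4gn/q^2=\varepsilon/4$.
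The eigenvectors concerned vanish on $V$, because their eigenvalues are nonzero.
\end{proof}

Let $Y$ be an $n\times k$ matrix whose columns are an orthonormal basis for the $q$-eigenspace of $A_1$.
Then $Y_V=0$, and by Lemma~\ref{lem:move} each row of $Y$ has length at most $\sqrt n/q=L/\sqrt n$.
Define an integer $n\times k$ matrix $X$ as follows.
\begin{itemize}
\item Each entry of $X_U$ is a multiple of $4$ nearest to the corresponding entry of $WY_U$.
\item For $p\in V_i$, row $p$ of $X$ is the $i$th standard basis vector.
\end{itemize}
Put $E=X/W-Y$.
Since $|E|_\infty\leqslant2/W$, each row of $E$ has length at most $2\sqrt k/W\leqslant\eta/\sqrt n$.
Hence $\|E\|\leqslant\eta<1/2$.
In particular, $X$ has rank $k$ and its columns have length at most $2W$.

\begin{lem}\label{lem:integral}
There is a symmetric matrix $H$ such that
\[
HX=qX,\qquad|H-A_1|_\infty\leqslant\varepsilon/30,\qquad\|H-A_1\|\leqslant g/4.
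\]
\end{lem}
\begin{proof}
Let $K=\big((Y+E)^\top(Y+E)\big)^{-1/2}$ and $Z=(Y+E)K$.
Then $\|K\|\leqslant2$, the rows of $Z$ have length at most $3L/\sqrt n$, and $P=ZZ^\top$ is the orthogonal projection onto the column space of $X$.
Put $Q=qI-A_1$ and
\[
H=qI-(I-P)Q(I-P)=A_1+QP+PQ-PQP.
\]
Clearly $HX=qX$.

We have $\|Q\|\leqslant2n$ and $QY=0$.
Therefore $QZ=QEK$ and $Z^\top QZ=KE^\top QEK$, which gives
\[
\|QZ\|\leqslant4n\eta,\qquad\|Z^\top QZ\|\leqslant8n\eta^2.
\]
Each row of $QE=qE-A_1E$ has length at most $q\eta/\sqrt n+\eta\sqrt n\leqslant2\eta\sqrt n$.
So each row of $QZ$ has length at most $4\eta\sqrt n$.
Writing $QP=(QZ)Z^\top$ and $PQP=Z(Z^\top QZ)Z^\top$, we find
\[
|H-A_1|_\infty\leqslant24L\eta+72L^2\eta^2\leqslant\varepsilon/30,\qquad
\|H-A_1\|\leqslant8n\eta+8n\eta^2\leqslant12n\eta=g/4.\qedhere
\]
\end{proof}

Note that $H$ is bounded and that its entries outside $U\times U$ have absolute value at most $1/30$.

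\subsection{Rounding and absorption}

We seek a Seidel matrix
\begin{equation}\label{eq:blocks}
\widehat T=\begin{pmatrix}T&C\\C^\top&T'\end{pmatrix}\qquad\text{with}\qquad\widehat TX=qX,
\end{equation}
where the blocks correspond to $U$ and $V$.
We choose $T$, $C$, and $T'$ in this order.

\begin{lem}\label{lem:T}
There is a Seidel matrix $T$ on $U$ with $\|H_{UU}-T\|\leqslant10\sqrt n$ such that $B=(qI-T)X_U$ satisfies
\[
|B|_\infty\leqslant t\qquad\text{and}\qquad|B^\top X_U-qtI|_\infty\leqslant t^2/20.
\]
\end{lem}
\begin{proof}
Apply Lemma~\ref{lem:signs} to $H_{UU}$.
Take for $\mathcal P$ all pairs $(\mathbf y,\mathbf z)$ in which $\mathbf z$ is a column of $X_U$ and $\mathbf y$ is either such a column or a standard basis vector.
With $R=H_{UU}-T$, we get $|RX_U|_\infty\leqslant2W\ell$ and $|X_U^\top RX_U|_\infty\leqslant4W^2\ell$.

The two block rows of $HX=qX$, together with $X_V^\top X_V=tI$, give
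\[
B=RX_U+H_{UV}X_V,\qquad
B^\top X_U-qtI=X_U^\top RX_U-X_V^\top H_{VV}X_V.
\]
The entries of the first matrix are at most $2W\ell+t/30$ in absolute value, and those of the second are at most $4W^2\ell+t^2/30$.
Both claims now follow from $t\geqslant100W\ell$.
\end{proof}

All entries of $B$ are multiples of $4$.
Furthermore, $B^\top X_U=X_U^\top(qI-T)X_U$ is symmetric.

\begin{lem}\label{lem:C}
There is a $\{\pm1\}$-matrix $C$ on $U\times V$ such that $CX_V=B$ and $|qX_V-C^\top X_U|_\infty\leqslant t/10$.
\end{lem}
\begin{proof}
For each $u\in U$ and each $i\leqslant k$, independently, choose $(C_{up})_{p\in V_i}$ uniformly among the sign vectors with sum $B_{ui}$.
Such vectors exist because $t$ and $B_{ui}$ are even and $|B_{ui}|\leqslant t$.
Then $CX_V=B$.

For $p\in V_i$, the $(p,j)$ entry of $qX_V-C^\top X_U$ is
\begin{equation}\label{eq:r}
r_{pj}=q\delta_{ij}-\sum_{u\in U}C_{up}X_{uj}.
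\end{equation}
The signs in this sum are independent, with means $B_{ui}/t$.
By Lemma~\ref{lem:T},
\[
|\mathbb E\,r_{pj}|=\big|q\delta_{ij}-(B^\top X_U)_{ij}/t\big|\leqslant t/20.
\]
By~\eqref{eq:hoeff}, the probability that $r_{pj}$ differs from its mean by more than $2W\ell$ is at most $2e^{-\ell^2/2}<n^{-3}$.
There are at most $n^2$ pairs $(p,j)$, and $2W\ell\leqslant t/50$.
Hence some choice of $C$ has the required property.
\end{proof}

The last block has to be chosen without any error.

\begin{lem}\label{lem:last}
There is a Seidel matrix $T'$ on $V$ such that $T'X_V=qX_V-C^\top X_U$.
\end{lem}
\begin{proof}
We need the entries of $T'$ in row $p$ and in the columns $V_j$ to sum to the number $r_{pj}$ of~\eqref{eq:r}.
Regard the entries $+1$ of $T'$ as the edges of a graph on $V$.
A vertex $p\in V_i$ must then have
\[
\frac{t+r_{pj}}2\ \text{ neighbours in }V_j\ (j\ne i),\qquad\frac{t-1+r_{pi}}2\ \text{ neighbours in }V_i.
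\]
The entries of $X_U$ are multiples of $4$, so $r_{pj}\equiv q\delta_{ij}\pmod4$.
As $t$ is even and $q$ is odd, all of the required degrees are integers.
By Lemma~\ref{lem:C}, they lie in $[2t/5,3t/5]$.

For $i\ne j$, the equation $CX_V=B$ and the symmetry of $B^\top X_U$ yield
\[
\sum_{p\in V_i}r_{pj}=-(B^\top X_U)_{ij}=-(B^\top X_U)_{ji}=\sum_{p\in V_j}r_{pi}.
\]
Thus Lemma~\ref{lem:degrees}(a) provides the edges between $V_i$ and $V_j$.

Inside $V_i$, the required degrees all have the same parity, since the numbers $r_{pi}$ are congruent modulo $4$.
Their sum is therefore even, because $t$ is even.
Lemma~\ref{lem:degrees}(b) provides the edges inside $V_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:round}]
Form $\widehat T$ as in~\eqref{eq:blocks}.
We have $TX_U+CX_V=TX_U+B=qX_U$, and Lemma~\ref{lem:last} gives the second block row of $\widehat TX=qX$.
So $q$ is an eigenvalue of $\widehat T$ with multiplicity at least $k$.

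Outside $U\times U$, the matrix $\widehat T-H$ has at most $2ns$ entries, each of absolute value at most $2$.
By Lemmas~\ref{lem:integral} and~\ref{lem:T} and by~\eqref{eq:small},
\[
\|\widehat T-A_1\|\leqslant10\sqrt n+2\sqrt{2ns}+g/4<g.
\]
Lemma~\ref{lem:gap} and Weyl's inequality now give $\lambda_{k+1}(\widehat T)<q$.
Hence $q$ is the largest eigenvalue of $\widehat T$, and its multiplicity is exactly $k$.
The Seidel matrix $-\widehat T$ is as required.
\end{proof}

\section{The threshold constants}\label{sec:gamma}

\subsection{Nearly optimal matrices of every large order}

The definition of $\gamma_k$ gives no control over the order of a nearly optimal matrix.
We gain this control by sampling.
The stability of normalised eigenvalues under sampling is well known; see~\cite{BCLSV}, and~\cite{BDDMR} for stronger estimates based on the same splitting of the spectrum.
We include a short proof of what we need.

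\begin{prop}\label{prop:sample}
If $200\gamma_k^2n^{-1/12}\leqslant1$, then there is a $k$-fold matrix of order $n$ with largest eigenvalue at least $(1-100\gamma_k^2n^{-1/12})\,n/\gamma_k$.
\end{prop}
\begin{proof}
Take a $k$-fold matrix $A$, of order $m$ say, with $\theta:=\lambda_1(A)/m\geqslant1/(2\gamma_k)$.
Write $A_{uv}=\sum_a\mu_af_a(u)f_a(v)$, where $\mu_a=\lambda_a(A)/m$ and the functions $f_a$ are orthonormal for the uniform probability measure on $\{1,\dots,m\}$.
Since $A$ is bounded, we have $\sum_a\mu_a^2\leqslant1$ and $\sum_a\mu_a^2f_a(u)^2\leqslant1$ for each $u$.

Put $\tau=n^{-1/6}$ and $\delta=11\tau^{1/2}$.
The hypothesis gives $\tau<\delta\leqslant\theta/2\leqslant1/2$.
Let $\mathcal I=\{a:|\mu_a|\geqslant\tau\}$ and $\mathbf f(u)=(f_a(u))_{a\in\mathcal I}$, so that $\|\mathbf f(u)\|\leqslant1/\tau$.
Split $A=A'+A''$, where $A'$ collects the terms with $a\in\mathcal I$.
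The Cauchy--Schwarz inequality gives $|A'|_\infty\leqslant1/\tau$, and so $|A''|_\infty\leqslant2/\tau$.

Choose $u_1,\dots,u_n\in\{1,\dots,m\}$ independently and uniformly.
Define the bounded matrix $B$ by $B_{ij}=A_{u_iu_j}$, and split $B=B'+B''$ accordingly.
Then $B'/n=F\Lambda F^\top$, where $F$ has rows $\mathbf f(u_i)/\sqrt n$ and $\Lambda=\operatorname{diag}(\mu_a)_{a\in\mathcal I}$.
By independence,
\[
\mathbb E\,\|F^\top F-I\|_F^2\leqslant\tau^{-4}/n=\tau^2.
\]
Next, expand $\tr(B'')^4$ as a sum over quadruples of indices.
A quadruple of distinct indices has expected contribution $\sum_{a\notin\mathcal I}\mu_a^4\leqslant\tau^2$, and there are at most $6n^3$ other quadruples.
Hence
\[
\mathbb E\,\tr(B''/n)^4\leqslant\tau^2+6(2/\tau)^4/n=97\tau^2.
\]
By Markov's inequality, some sample satisfies both $\|F^\top F-I\|\leqslant2\tau$ and $\|B''/n\|\leqslant(388\tau^2)^{1/4}<5\tau^{1/2}$.

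For this sample, $F_0=F(F^\top F)^{-1/2}$ has orthonormal columns and $\|F-F_0\|\leqslant2\tau$.
Therefore
\[
\|B/n-F_0\Lambda F_0^\top\|\leqslant6\tau+5\tau^{1/2}\leqslant\delta.
\]
The first $k$ eigenvalues of $F_0\Lambda F_0^\top$ equal $\theta$, so those of $B$ lie in $[(\theta-\delta)n,(\theta+\delta)n]$.
Corollary~\ref{cor:level} produces a $k$-fold matrix of order $n$ with largest eigenvalue at least
\[
\frac{(\theta-\delta)n}{1+8\delta/\theta^2}\geqslant\theta n\Big(1-\frac{9\delta}{\theta^2}\Big)=\theta n\big(1-99\theta^{-2}n^{-1/12}\big).
\]
To finish, take $\theta$ sufficiently close to $1/\gamma_k$.
\end{proof}

\subsection{Strict monotonicity and growth}

The next result shows that no value of the excess is skipped.

\begin{prop}\label{prop:strict}
For every $k\geqslant1$, we have $\gamma_k<\gamma_{k+1}$.
\end{prop}
\begin{proof}
Put $\theta_0=1/(2\gamma_{k+1})$ and $\rho=\theta_0/7$.
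Cover the ball of radius $1/\theta_0$ in $\mathbb R^{k+1}$ by $b\geqslant2$ sets of diameter at most $\rho$, and put $\zeta=1/b$.
These choices depend only on $k$.

Let $A$ be a $(k+1)$-fold matrix of order $m$ with $\lambda_1(A)=\theta m$, where $\theta\geqslant\theta_0$.
Taking the Kronecker product with an all-ones matrix does not change $\theta$, so we may assume that $b$ divides $m$.
Choose $k+1$ orthogonal eigenvectors for $\theta m$, each of length $\sqrt m$, and let $\mathbf x(u)\in\mathbb R^{k+1}$ list their entries at $u$.
By Lemma~\ref{lem:move}, we have $\|\mathbf x(u)\|\leqslant1/\theta$.
Hence there is a set $\Omega$ of $\zeta m$ indices whose vectors $\mathbf x(u)$ are pairwise within distance $\rho$.
Fix $u_0\in\Omega$.

Let $\mathbf c$ be a unit vector orthogonal to $\mathbf x(u_0)$, and put $\mathbf f(u)=\mathbf c^\top\mathbf x(u)$.
Then $|\mathbf f(u)|\leqslant\rho$ on $\Omega$.
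Write $\mathbf f=\mathbf f'+\mathbf h$, where $\mathbf h$ is supported on $\Omega$ and $\mathbf f'$ vanishes there.
Since $(\theta mI-A)\mathbf f=\mathbf 0$,
\[
\mathbf f'^\top(\theta mI-A)\mathbf f'=\mathbf h^\top(\theta mI-A)\mathbf h\leqslant2m\|\mathbf h\|^2\leqslant2\zeta\rho^2m^2,
\]
while $\|\mathbf f'\|^2\geqslant m-\zeta\rho^2m\geqslant m/2$.
The vectors $\mathbf f'$ span a space of dimension at least $k$.
Thus, after deleting the rows and columns in $\Omega$, the first $k$ eigenvalues lie in $[(\theta-4\zeta\rho^2)m,\theta m]$.
Corollary~\ref{cor:level} gives
\[
\frac1{\gamma_k}\geqslant\frac{\theta-4\zeta\rho^2}{(1-\zeta)(1+16\zeta\rho^2/\theta^2)}
\geqslant\theta\,\frac{1-20\zeta\rho^2/\theta^2}{1-\zeta}\geqslant\theta\,\frac{1-\zeta/2}{1-\zeta}.
\]
Now let $\theta$ tend to $1/\gamma_{k+1}$.
\end{proof}

Recall that $m$ unit vectors in $\mathbb R^k$ form a \textbf{tight frame} if their Gram matrix has the eigenvalue $m/k$ with multiplicity $k$.

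\begin{lem}\label{lem:frame}
If $\mathbb R^k$ contains a tight frame of $m$ unit vectors whose pairwise inner products have absolute value at most $1/a$, then
\[
\gamma_k\leqslant\frac{m}{1+a(m/k-1)}.
\]
\end{lem}
\begin{proof}
If $G$ is the Gram matrix, then $I+a(G-I)$ is $k$-fold with largest eigenvalue $1+a(m/k-1)$.
\end{proof}

\begin{cor}\label{cor:growth}
We have $\gamma_k=(1+o(1))\sqrt k$ as $k\to\infty$.
\end{cor}
\begin{proof}
For each odd prime $p$, Taylor's regular two-graph~\cite{Taylor} gives a tight frame with $(k,m,a)=(p^2-p+1,p^3+1,p)$.
Hence $\gamma_{p^2-p+1}\leqslant(p^3+1)/(p^2+1)<p$.
Combine this with monotonicity, the prime number theorem, and $\gamma_k\geqslant\sqrt k$.
\end{proof}

\section{Exact values}\label{sec:exact}

\subsection{Almost all dimensions}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The stated properties of $(\gamma_k)$ follow from $\sqrt k\leqslant\gamma_k\leqslant k$, Proposition~\ref{prop:strict}, and Corollary~\ref{cor:growth}.
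Let $q$ be large and odd, let $d\leqslant q^{1.02}$ satisfy~\eqref{eq:generic}, and put $k=\#\{j:\gamma_j<d/q\}$.
Then $k\leqslant(d/q)^2\leqslant q^{1/25}$.

Since $\gamma_{k+1}\geqslant d/q$, condition~\eqref{eq:generic} gives $d<\gamma_{k+1}q-q^{23/24}$.
Hence $d+k+1<\gamma_{k+1}q$, and Lemma~\ref{lem:packing} shows that $M_{1/q}(d)\leqslant d+k$.

It remains to construct $d+k$ equiangular lines.
If $k=0$, take the Gram matrix $(1-1/q)I+J/q$ of order $d$.
Suppose that $k\geqslant1$, and put $n=d+k$ and $\varepsilon=q^{-1/24}/2$.
By~\eqref{eq:generic}, we have $n>(1+2\varepsilon)\gamma_kq$.
Moreover,
\[
\gamma_k^2n^{-1/12}\leqslant q^{1/25-1/12}=q^{-13/300}=o(\varepsilon).
\]
Proposition~\ref{prop:sample} therefore supplies a $k$-fold matrix of order $n$ with largest eigenvalue at least $(1+\varepsilon)q$.
As $L=n/q\leqslant2q^{1/50}$, we have $L^{18}\varepsilon^{-6}\log n=O(q^{0.61}\log q)$, so~\eqref{eq:size} holds.
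Theorem~\ref{thm:round} now gives $N_{1/q}(d)\geqslant d+k$.
All of these estimates are uniform in $d$.

Finally, suppose that~\eqref{eq:generic} fails for some $d\leqslant D$ and some $j$.
Then $\gamma_jq\leqslant2D$, so $j\leqslant\gamma_j^2\leqslant4q^{1/25}$.
Each such $j$ excludes at most $4Dq^{-1/24}+1\leqslant5Dq^{-1/24}$ values of $d$.
The total is at most $20Dq^{1/25-1/24}=20q^{-1/600}D$.
\end{proof}

\subsection{Explicit intervals}

\begin{theorem}[Bukh and Cox~\cite{BC}]\label{thm:BC}
Let $d,k\geqslant1$ and put
\[
\beta_k=\frac{k(k+1)}{(k-1)\sqrt{k+2}+2}.
\]
If $\mathbb R^d$ contains $d+k$ lines with pairwise cosines at most $\alpha$, then $d+k\geqslant\beta_k(1+1/\alpha)$.
\end{theorem}

Fix $k$ and take $d=\lceil(1+2q^{-1/24})\gamma_kq\rceil$.
For large odd $q$, Theorem~\ref{thm:main} gives $d+k$ equiangular lines in $\mathbb R^d$ with common cosine $1/q$.
Applying Theorem~\ref{thm:BC} and letting $q\to\infty$, we obtain $\gamma_k\geqslant\beta_k$.

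For upper bounds, we apply Lemma~\ref{lem:frame} to the classical equiangular tight frames~\cite{LS,vLS}.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c|ccccccc}
$k$&2&3&5&6&7&22&23\\
$m$&3&6&10&16&28&176&276\\
$a$&2&$\sqrt5$&3&3&3&5&5\\\hline
$\gamma_k\leqslant$&$\frac32$&$\frac6{1+\sqrt5}$&$\frac52$&$\frac83$&$\frac{14}5$&$\frac{44}9$&$\frac{69}{14}$
\end{tabular}
\end{center}
In particular, $\gamma_k=\beta_k$ for $k\in\{1,2,3,7,23\}$.
The interval of Table~\ref{tab:values} with excess $k$ runs from our upper bound for $\gamma_k$ to $\beta_{k+1}$.
It is thus contained in $(\gamma_k,\gamma_{k+1})$, and the table follows from Theorem~\ref{thm:main}.

There are also infinitely many explicit intervals on which the answer is one of two values.

\begin{cor}
Let $k\geqslant4$ be a power of $4$.
The open interval from $k(k+2)/(k^{3/2}+2)$ to $\beta_{k+2}$ is nonempty.
If $d/q$ lies in a fixed compact subset of it and $q$ is large and odd, then $N_{1/q}(d)\in\{d+k,d+k+1\}$.
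\end{cor}
\begin{proof}
Cameron and Seidel~\cite{CS} constructed $k/2+1$ orthonormal bases of $\mathbb R^k$ such that vectors from different bases have inner product $\pm1/\sqrt k$.
Their union is a tight frame, so Lemma~\ref{lem:frame} gives $\gamma_k\leqslant k(k+2)/(k^{3/2}+2)$.
This bound is less than $\beta_{k+2}$ precisely when $(k+1)\sqrt{k+4}-(k+3)\sqrt k<6/k$.
The inequality holds because the squares of the two terms on the left differ by $4$.
Proposition~\ref{prop:sample} and Theorem~\ref{thm:round}, with $\varepsilon$ fixed, give $d+k$ equiangular lines.
Theorem~\ref{thm:BC} excludes $d+k+2$.
\end{proof}

\section{A concluding remark}

Our results give no new value of the unrestricted maximum $N(d)$, and they do not narrow the gap between the constants $2/9$ and $1/2$.
In those problems the smallest eigenvalue has multiplicity comparable to the order of the Seidel matrix, which leaves no room for the reserved rows.

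We have not optimised the exponent $1.02$.
It would be interesting to know how far towards $d=q^2$ the equality $N_{1/q}(d)=M_{1/q}(d)$ continues to hold for almost all $d$.
The first constant that we cannot evaluate is $\gamma_4$, for which the bounds above give $2.139<\gamma_4\leqslant2.4$.

\end{document}
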